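\documentclass[fleqn,a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\I{\mathcal I}
\def\K{\mathcal K}
\def\A{\mathcal A}
\def\D{\mathsf D}

\title{\bf Weak approximation of polynomial SDEs without monotonicity or non-degeneracy conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For SDEs with smooth coefficients, the numerical computation of expectations can converge more slowly than any power of the cost. We show that this can always be avoided if the coefficients are polynomials and the running maximum of the solution has a finite moment. No one-sided Lipschitz bound, exponential integrability, ellipticity or H\"ormander condition is imposed. For a cubature scheme of order $m$ with $n$ steps, stopped at a distance of order $R$, we obtain
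$$
\big|\E\varphi(\hat X_n)-\E\varphi(X(1))\big|\le C\Big(R^q\,n^{-m}+\P\big(\sup_{t\le1}|X(t)|>R\big)\Big).
$$
Under moment bounds of all orders the scheme has its full order $m$. The proof is based on a Feynman--Kac semigroup, whose derivatives along the Lie algebra of the equation are controlled by an approximate Bismut--Elworthy--Li formula. Hilbert's basis theorem takes the place of non-degeneracy. The last section contains a polynomial SDE with additive noise for which the Euler scheme has no polynomial weak rate.
\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification}: 60H35, 65C30, 60H07, 47D07.

\section{Introduction and main results}

Let $A_0,\dots,A_r$ be vector fields on $\R^d$ with polynomial components, and let $W=(W^1,\dots,W^r)$ be a standard Brownian motion. Our object is the Stratonovich equation
\begin{equation}\label{sde}
dX(t)=A_0(X(t))\,dt+\sum_{i=1}^rA_i(X(t))\circ dW^i(t),\qquad X(0)=x,
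\end{equation}
and its semigroup $P_t\varphi(x)=\E[\varphi(X(t,x))]$. Every It\^o equation $dX=b(X)dt+\sigma(X)dW$ with polynomial $b$ and $\sigma$ has this form. We work on $[0,1]$, which is no restriction, and put
$$
X^*(x)=\sup_{t\le1}|X(t,x)|,\qquad \pi(x,R)=\P(X^*(x)>R).
$$
If the solution explodes, then $X^*(x)=\infty$, and $\varphi(X(t,x))=0$ from the explosion time on. We will answer the following question in the affirmative.

\smallskip
{\it Suppose that $\pi(x,R)$ decays like a power of $R$. Can $P_1\varphi(x)$ always be computed with a polynomial rate of convergence?}

\smallskip
Weak rates are classical for coefficients with bounded derivatives \cite{TT}. For superlinear coefficients they are usually obtained under a monotonicity condition
\begin{equation}\label{mon}
2\langle Db(x)h,h\rangle+c\sum_i|D\sigma_i(x)h|^2\le C|h|^2,
\end{equation}
see \cite{WZZ} and the references there. Hutzenthaler and Jentzen \cite{HJ} obtain rates without \eqref{mon}, provided that the local monotonicity constant is exponentially integrable along the solution. Milstein and Tretyakov \cite{MT} discard the trajectories which leave a ball of radius $R$. For a general polynomial equation, Gronwall's lemma then gives an error constant $\exp(CR^q)$, which is too large to yield a polynomial rate.

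Some structure is needed. Hairer, Hutzenthaler and Jentzen \cite{HHJ} found an SDE with bounded smooth coefficients for which the Euler scheme has no polynomial weak rate. Sub-polynomial lower bounds for general classes of methods were proved in \cite{JMY} for strong approximation, and in \cite{MY}, in a worst case sense, for the computation of expectations. The coefficients in these examples are not analytic. However, \cite{HHJ} also contains a polynomial SDE for which $P_t$ maps a smooth function to one that is not locally Lipschitz, so the usual error analysis fails in the polynomial class too. As far as we know, the question above has remained open.

We use the schemes of Kusuoka \cite{Ku2} and Lyons--Victoir \cite{LV}, who analysed them for vector fields of class $C_b^\infty$. Vector fields are identified with first order operators. For a word $w=(i_1,\dots,i_l)$ in the letters $0,\dots,r$, put $A_w=A_{i_1}\cdots A_{i_l}$, and let $\|w\|$ be $l$ plus the number of zeros in $w$. For a path $\omega=(\omega^0,\dots,\omega^r)$ with $\omega^0(s)=s$, set
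$$
I_w(\omega,s)=\int_{0<s_1<\dots<s_l<s}d\omega^{i_1}(s_1)\cdots d\omega^{i_l}(s_l),\qquad I_\emptyset=1 .
$$
We write $I_w(W,s)$ for the corresponding Stratonovich integral, with $W^0(s)=s$. A {\it cubature formula of order $m\ge1$} is a random path $\omega$ on $[0,1]$, with $\omega^0(s)=s$, which takes finitely many values, all continuous and piecewise linear, and satisfies
\begin{equation}\label{cub}
\E[I_w(\omega,1)]=\E[I_w(W,1)],\qquad \|w\|\le 2m+1 .
\end{equation}
Such formulas exist for every $m$ (see \cite{LV}, and \cite{HT} for the piecewise linear version). For $m=1$ one can take $\omega^i(s)=\pm s$, $i\ge1$, with independent fair signs.

Given $n$, let $h=1/n$ and let $F(x,\omega)=y(1)$, where
\begin{equation}\label{ode}
dy(s)=hA_0(y(s))\,ds+\sqrt h\sum_{i=1}^rA_i(y(s))\,d\omega^i(s),\qquad y(0)=x .
\end{equation}
With independent copies $\omega_j$ of $\omega$, the scheme with radius $R$ is
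\begin{equation}\label{scheme}
\hat X_0=x,\qquad
\hat X_{j+1}=\begin{cases}F(\hat X_j,\omega_{j+1})&\text{if }|\hat X_j|<3R,\\ \hat X_j&\text{otherwise.}\end{cases}
\end{equation}

Our first theorem needs no assumption on \eqref{sde}. The second one uses the following condition.

\begin{Hypothesis}\label{hyp}
For every $p\ge1$ there are $C,q$ such that $\E[X^*(x)^p]\le C(1+|x|)^q$ for all $x\in\R^d$.
\end{Hypothesis}

It holds, for instance, for
$$
dX=\big(MX+B(X,X)\big)dt+\sum_iC_iX\,dW^i,\qquad \langle B(x,x),x\rangle=0,
$$
with matrices $M,C_i$ and a bilinear map $B$. This covers the Lorenz systems and the Galerkin truncations of the Navier--Stokes equations with linear noise. Here \eqref{mon} fails in general, and H\"ormander's condition fails at the origin.

The method comes from Da Prato and Priola \cite{DP}, who build on \cite{DD}. For elliptic equations without \eqref{mon}, they kill the process at a rate which dominates the growth of the derivative process. They estimate the gradient of the resulting Feynman--Kac semigroup by a Bismut--Elworthy--Li formula and then return to $P_t$. The growth of the coefficients thus enters as a weight and is not exponentiated.

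In our setting no estimate of the full gradient can hold (see Section 6). But the scheme \eqref{scheme} moves along flows of the $A_i$, so only derivatives along their Lie algebra are needed. By Hilbert's basis theorem the brackets span a finitely generated module over the polynomials. This is a polynomial version of the UFG condition, under which Kusuoka and Stroock \cite{KS,Ku1} estimated such derivatives for $C_b^\infty$ vector fields. We use their description of the derivative process in terms of brackets, together with a regularised integration by parts in the manner of Hairer and Mattingly \cite{HM}. We obtain a contraction for the Feynman--Kac semigroup over time steps of length a negative power of $R$, and this prevents any exponential growth.

\begin{Theorem}\label{main}
Fix polynomial vector fields $A_0,\dots,A_r$ and a cubature formula of order $m$. There are $R_0,q,k,C$ such that, for $R\ge R_0$ and $n\ge R^q$, the scheme \eqref{scheme} is well defined and
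\begin{equation}\label{err}
\big|\E[\varphi(\hat X_n)]-P_1\varphi(x)\big|\le C\|\varphi\|_k\,R^q\,n^{-m}+6\|\varphi\|_\infty\,\pi(x,R)
\end{equation}
for all $x\in\R^d$ and $\varphi\in C_b^\infty(\R^d)$.
\end{Theorem}

\begin{Theorem}\label{full}
Assume Hypothesis \ref{hyp} and let $\varphi\in C_b^\infty(\R^d)$.

{\rm (i)} For every word $w$, the iterated derivative $A_wP_t\varphi$, taken along the flows of the $A_i$, exists and is continuous. There are $C,q,k$, independent of $\varphi$, such that
$$
|A_wP_t\varphi(x)|\le C(1+|x|)^q\|\varphi\|_k,\qquad t\in[0,1],\ x\in\R^d .
$$

{\rm (ii)} Fix a cubature formula of order $m$. For every sufficiently small $\epsilon>0$ there are $C,q,k,n_0$, independent of $\varphi$, such that the scheme with $R=n^\epsilon$ satisfies
$$
\big|\E[\varphi(\hat X_n)]-P_1\varphi(x)\big|\le C(1+|x|)^q\|\varphi\|_k\,n^{-m},\qquad n\ge n_0,\ x\in\R^d .
$$
\end{Theorem}

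Exact solutions of \eqref{ode} are not needed in practice. In the next statement, unit cost is assigned to an arithmetic operation on real numbers, to a random draw from a finite set and to an evaluation of $\varphi$.

\begin{Corollary}\label{cost}
Fix $x\in\R^d$.

{\rm (i)} Suppose that $\E[X^*(x)^p]<\infty$ for some $p>0$. Then there is $\gamma$ such that, for every bounded Lipschitz $\varphi$, the value $P_1\varphi(x)$ can be computed with root mean square error $\varepsilon$ at cost $O(\varepsilon^{-\gamma})$.

{\rm (ii)} If $X^*(x)$ has moments of all orders and $\varphi\in C_b^\infty(\R^d)$, the cost can be made $O(\varepsilon^{-2-\eta})$ for any $\eta>0$.
\end{Corollary}

\begin{Remark}{\em
The standard non-explosion condition $2\langle b(x),x\rangle+\|\sigma(x)\|^2\le C(1+|x|^2)$ gives $\pi(x,R)\le C(1+|x|^2)R^{-2}$. Hence it suffices for part (i) of the corollary. Our exponents depend on the number of brackets needed in Lemma \ref{noether} and are not explicit. We make no claim about strong rates.}
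\end{Remark}

\begin{Remark}{\em
Some non-polynomial equations are covered as well. Suppose that $\Phi:\R^d\to\R^l$ is smooth with polynomial growth, and that the components of all $A_i$ and $A_i\Phi$ are polynomials in $(x,\Phi(x))$. Then $(X,\Phi(X))$ solves a polynomial SDE, to which Corollary \ref{cost} applies. An example is the equation $dX=X\sin(X^2)dt+dW$ of \cite{DP}, with $\Phi(x)=(\sin x^2,\cos x^2)$.}
\end{Remark}

Throughout, $B_R$ is the closed ball of radius $R$ centred at $0$, and $\|f\|_k$ is the norm of $C_b^k(\R^d)$. We write $\D$ for the Malliavin derivative, $\D^*$ for its adjoint and $\|\cdot\|_{1,2}$ for the norm of $\mathbb D^{1,2}$; see \cite{Nu}. The constants $C,c>0$ and the exponents $q,k$ may change at each occurrence. They may depend on the vector fields, on the cubature formula and on the derivatives under consideration, but never on $R,n,t,x$ or the test function.

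\section{Preliminary facts on brackets and iterated integrals}

Let $\I$ be the set of non-empty words whose last letter is not $0$, and let $\I_L=\{\alpha\in\I:\|\alpha\|\le L\}$. Define $A_{[i]}=A_i$ for $i\ge1$ and $A_{[i\alpha]}=[A_i,A_{[\alpha]}]$ for $i\ge0$, $\alpha\in\I$. The first lemma is a classical observation in geometric control theory, cf.\ \cite{Lo}.

\begin{Lemma}\label{noether}
There is $L\ge1$ such that, for every $\alpha\in\I$,
$$
A_{[\alpha]}=\sum_{\beta\in\I_L}p_\alpha^\beta A_{[\beta]}
$$
with polynomials $p_\alpha^\beta$.
\end{Lemma}
\begin{proof}
The $\R[x]$-modules generated by $\{A_{[\beta]}:\beta\in\I_L\}$, $L\ge1$, form an increasing chain in $\R[x]^d$. By Hilbert's basis theorem this module is Noetherian, so the chain is eventually constant.
\end{proof}

We fix such an $L$. We also fix $\kappa\ge1$ bounding the degrees of $A_0$, of $A_{[\alpha]}$ and of $p_{i\alpha}^\beta$, for $\alpha,\beta\in\I_L$ and $0\le i\le r$.

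\begin{Lemma}\label{indep}
Almost surely, the functions $s\mapsto I_w(W,s)$, where $w$ runs over all words, are linearly independent on $[0,1]$.
\end{Lemma}
\begin{proof}
Write $I_w=I_w(W,\cdot)$. For $i\ge1$, the covariation of $I_{wj}$ and $W^i$ equals $\int_0^sI_w(u)\,du$ if $j=i$, and $0$ otherwise. Along a suitable sequence of partitions, all these covariations are almost sure limits of the usual sums, at every rational $s$. We work on the event where this holds and argue by induction on the maximal length of the words in a finite relation $\sum_w\zeta_wI_w\equiv0$.

The approximating sums are linear in $I_w$. Hence $\sum_w\zeta_{wi}I_w\equiv0$ for each $i\ge1$, and $\zeta_{wi}=0$ by induction. The relation reduces to $\zeta_\emptyset+\int_0^s\sum_w\zeta_{w0}I_w(u)\,du\equiv0$. Differentiating and using the induction hypothesis again, we see that all coefficients vanish.
\end{proof}

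\section{The truncated equation and the potential}

Fix a smooth $\chi:\R^d\to[0,1]$, equal to $1$ on $B_1$ and to $0$ for $|x|\ge2$, and put $\chi_R=\chi(\cdot/R)$. For $R\ge1$ let
$$
\delta=R^{-2\kappa-1},\qquad \theta=\delta R^{-\kappa},\qquad \tau=\theta^2,\qquad V_R=\frac{1-\chi_R}{\delta\tau}.
$$
Let $\tilde X$ solve \eqref{sde} with $\tilde A_i=\chi_{5R}A_i$ in place of $A_i$. The Feynman--Kac semigroup is
\begin{equation}\label{fk}
S_t^R\varphi(x)=\E\Big[\varphi(\tilde X(t,x))\,e^{-\int_0^tV_R(\tilde X(s,x))\,ds}\Big].
\end{equation}
Its generator is $\K=\tilde A_0+\frac12\sum_{i\ge1}\tilde A_i^2-V_R$. All coefficients are in $C_b^\infty$, so $S_t^R$ preserves $C_b^\infty$, and $\partial_tS^R_t\varphi=\K S_t^R\varphi=S_t^R\K\varphi$ on this space. Put $\A_0=A_0-V_R$ and $\A_i=A_i$ for $i\ge1$, and define $\A_w$ in the same way as $A_w$. Then $\K=\A_0+\frac12\sum_{i\ge1}\A_i^2$ on $B_{5R}$.

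We have $\|\tilde A_i\|_k\le CR^\kappa$. After the time change $t\mapsto R^{2\kappa}t$ the coefficients are bounded in each $C_b^k$, uniformly in $R$. The standard moment estimates for the derivatives of the flow \cite{Kun} therefore give
\begin{equation}\label{crude}
\|S_t^R\varphi\|_k\le CR^q\,e^{CR^{2\kappa}t}\,\|\varphi\|_k,\qquad t\in[0,1].
\end{equation}
This exponential bound will only be used for $t\le\tau$, for bounded $R$, or multiplied by a much smaller factor.

We now rescale one time step of length $\tau$. Set
$$
U_0=\theta^2\tilde A_0,\qquad U_i=\theta\tilde A_i\ \ (i\ge1),\qquad Z_\alpha=\theta^{\|\alpha\|}\chi_{5R}A_{[\alpha]}\ \ (\alpha\in\I_L),
$$
so that $U_i=Z_{(i)}$ for $i\ge1$. Define matrices $N_i$ and $c_i(x)$, indexed by $\I_L$, as follows. The entry $(N_i)_{\alpha\beta}$ is $1$ if $\beta=i\alpha$, and $0$ otherwise. The entry $(c_i)_{\alpha\beta}$ is $\theta^{\|i\alpha\|-\|\beta\|}\chi_{5R}\,p_{i\alpha}^\beta$ if $\|i\alpha\|>L$, and $0$ otherwise. Lemma \ref{noether} gives
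\begin{equation}\label{br}
[U_i,Z_\alpha]=\sum_{\beta\in\I_L}(N_i+c_i)_{\alpha\beta}Z_\beta\qquad\text{on }B_{5R}.
\end{equation}
The power of $\theta$ in $c_i$ is at least one. Hence, for every $k$,
\begin{equation}\label{small}
\|U_i\|_k+\|Z_\alpha\|_k+\|c_i\|_k\le C\delta,\qquad \|U_0\|_k\le C\delta^2 .
\end{equation}
Let $\xi(s)=\xi(s,x)$ solve $d\xi=\sum_{i=0}^rU_i(\xi)\circ dW^i$, $\xi(0)=x$. By Brownian scaling,
\begin{equation}\label{one}
S_\tau^Rf(x)=\E[G\,f(\xi(1))],\qquad G=\exp\Big(-\frac1\delta\int_0^1(1-\chi_R)(\xi(s))\,ds\Big).
\end{equation}
The It\^o drift of $\xi$ and the quadratic variation of its martingale part are $O(\delta^2)$. By the exponential martingale inequality, the event $\Omega_x=\{\sup_{s\le1}|\xi(s,x)-x|<1\}$ satisfies
\begin{equation}\label{exit}
\P(\Omega_x^c)\le Ce^{-c/\delta^2}.
\end{equation}
If $|x|\ge3R$, then on $\Omega_x$ the path stays outside $B_{2R}$, and so $G=e^{-1/\delta}$.

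\section{Gradient estimates for the Feynman--Kac semigroup}

The aim of this section is to remove the exponential from \eqref{crude} for derivatives along the $A_i$.

\begin{Lemma}\label{key}
For every word $w$ there are $C,q,k$ such that, for $R\ge1$, $t\in[0,1]$ and $\varphi\in C_b^\infty(\R^d)$,
$$
|A_wS_t^R\varphi|+|\A_wS_t^R\varphi|\le CR^q\|\varphi\|_k\qquad\text{on }B_{5R}.
$$
\end{Lemma}

\subsection{The derivative process in the frame of brackets}

Let $J(s)=D_x\xi(s,x)$. Let $a$ and $a^0$ be the matrix solutions of
$$
da=\sum_{i=0}^r\big(N_i+c_i(\xi)\big)a\circ dW^i,\qquad da^0=\sum_{i=0}^rN_ia^0\circ dW^i,
$$
both starting from the identity. Put $b=a^{-1}$ and $b^0=(a^0)^{-1}$. We take versions which are smooth in $x$, with derivatives continuous in $(s,x)$. Solving the second equation recursively, we find
\begin{equation}\label{a0}
a^0_{\alpha\beta}(s)=I_w(W,s)\ \text{ if }\beta=w\alpha,\qquad a^0_{\alpha\beta}(s)=0\ \text{ if $\beta$ does not end with $\alpha$}.
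\end{equation}

For $\mathbf i=(\alpha_1,\dots,\alpha_l)$ with $\alpha_j\in\I_L$, write $Z_{\mathbf i}=Z_{\alpha_1}\cdots Z_{\alpha_l}$ and $|\mathbf i|=l$. These operators act on the variable $x$. We call a family of random variables {\it tame} if, for every finite $p$, it is bounded in $L^p$ uniformly in $R\ge1$, in $x$ and in the time parameters in $[0,1]$.

\begin{Lemma}\label{der}
{\rm (i)} The processes $J,J^{-1},a,b$, their $x$-derivatives of every order and their first Malliavin derivatives are tame. So are $(a-a^0)/\delta$ and $(b-b^0)/\delta$.

{\rm (ii)} The variables $G^{-1}Z_{\mathbf i}G$ and $G^{-1}\D^i_sG$ are tame.

{\rm (iii)} Almost surely, for all $(s,x)$ with $\sup_{u\le s}|\xi(u,x)|<5R$,
\begin{equation}\label{frame}
J(s)^{-1}Z_\alpha(\xi(s))=\sum_\beta a_{\alpha\beta}(s)Z_\beta(x),\qquad
J(s)Z_\alpha(x)=\sum_\beta b_{\alpha\beta}(s)Z_\beta(\xi(s)).
\end{equation}
\end{Lemma}
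\begin{proof}
(i) The four processes solve linear equations whose coefficients are functions of $\xi$. By \eqref{small}, these functions and the $U_i$ are bounded in every $C_b^k$ uniformly in $R$, so the usual estimates \cite{Kun,Nu} are uniform. The It\^o coefficients of the equations for $a$ and $a^0$ differ by $O(\delta)$. The inequalities of Burkholder and Gronwall give the claim for $a-a^0$, and $b-b^0=b(a^0-a)b^0$.

(ii) For $|\mathbf i|\ge1$, the operator $Z_{\mathbf i}$ has no term of order zero and its coefficients are $O(\delta)$. This compensates the factor $1/\delta$ in $\log G$, so $Z_{\mathbf i}\log G$ is tame. In the same way, $\D_s^i\xi(u)=J(u)J(s)^{-1}U_i(\xi(s))$, $s\le u$, is $\delta$ times a tame variable. Hence $\D_s^i\log G$ is tame.

(iii) By It\^o's formula,
$$
d\big(J^{-1}Z_\alpha(\xi)\big)=\sum_{i=0}^rJ^{-1}[U_i,Z_\alpha](\xi)\circ dW^i .
$$
By \eqref{br}, up to the exit time from the ball the two sides of the first identity solve the same linear equation with the same initial value. So they agree almost surely for all rational $x$, and by continuity for all $(s,x)$ as in the statement. The second identity follows by inversion.
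\end{proof}

\subsection{An approximate Bismut--Elworthy--Li formula}

\begin{Lemma}\label{ibp}
For every $\epsilon>0$ there are $C_\epsilon$ and $R_\epsilon$ such that, for $R\ge R_\epsilon$, $|x|\le3R$, $\beta\in\I_L$, $g\in C_b^\infty(\R^d)$ and $\Theta\in\mathbb D^{1,2}$,
$$
\big|\E[\Theta\,(Z_\beta g)(\xi(1))]\big|\le\|\Theta\|_{1,2}\Big(\epsilon\max_{\gamma\in\I_L}\|Z_\gamma g\|_\infty+C_\epsilon\|g\|_\infty+C_\epsilon e^{-c/\delta}\|g\|_1\Big).
$$
\end{Lemma}
\begin{proof}
For $1\le i\le r$, let $\mu_i(s)$ and $\mu_i^0(s)$ be the rows with index $(i)$ of $a(s)b(1)$ and of $a^0(s)b^0(1)$. On $\Omega_x$ the path stays in $B_{4R}$. Since $U_i=Z_{(i)}$, formula \eqref{frame} gives, on $\Omega_x$,
\begin{equation}\label{md}
\D_s^i[g(\xi(1))]=\langle Dg(\xi(1)),J(1)J(s)^{-1}U_i(\xi(s))\rangle=\sum_\gamma\mu_{i,\gamma}(s)\,(Z_\gamma g)(\xi(1)).
\end{equation}
The random matrix
$$
M=\sum_{i=1}^r\int_0^1\mu_i^0(s)\otimes\mu_i^0(s)\,ds
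$$
depends neither on $R$ nor on $x$. We claim that it is almost surely invertible. Let $M\zeta=0$ and $\zeta'=b^0(1)\zeta$. By \eqref{a0}, $\sum_w\zeta'_{wi}I_w(W,\cdot)\equiv0$ for each $i\ge1$. Every element of $\I_L$ has the form $wi$, so Lemma \ref{indep} yields $\zeta'=0$ and hence $\zeta=0$.

Let $e_\beta$ be the coordinate vector with index $\beta$. For $\lambda>0$ define
$$
v^i(s)=\langle\mu_i^0(s),(M+\lambda)^{-1}e_\beta\rangle .
$$
The process $v$ and its Malliavin derivative have moments of all orders, with bounds depending only on $\lambda$. We have $\sum_i\int_0^1v^i\mu_i\,ds=e_\beta+\rho$, where
$$
\rho=-\lambda(M+\lambda)^{-1}e_\beta+\sum_i\int_0^1v^i(\mu_i-\mu_i^0)\,ds .
$$
The first term is bounded by $1$ and tends to $0$ almost surely as $\lambda\to0$. By Lemma \ref{der}, the second has $L^2$ norm at most $C_\lambda\delta$. We choose first $\lambda$ and then $R_\epsilon$ so that $\sum_\gamma\|\rho_\gamma\|_{L^2}\le\epsilon$ for $R\ge R_\epsilon$.

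By \eqref{md}, on $\Omega_x$ we have
$$
(Z_\beta g)(\xi(1))=\langle\D[g(\xi(1))],v\rangle_{L^2(0,1)}-\sum_\gamma\rho_\gamma\,(Z_\gamma g)(\xi(1)).
$$
On the whole probability space, both sides are bounded by $\|g\|_1$ times a variable which is tame for fixed $\lambda$. Multiply by $\Theta$ and take expectations. By \eqref{exit}, the error made on $\Omega_x^c$ is at most $C_\epsilon e^{-c/\delta}\|g\|_1\|\Theta\|_{L^2}$. The sum over $\gamma$ gives the term with the factor $\epsilon$. Finally, by duality,
$$
\E\big[\Theta\langle\D[g(\xi(1))],v\rangle\big]=\E\big[g(\xi(1))\big(\Theta\,\D^*v-\langle\D\Theta,v\rangle\big)\big],
$$
and this is bounded by $C_\epsilon\|g\|_\infty\|\Theta\|_{1,2}$.
\end{proof}

\subsection{Proof of Lemma \ref{key}}

Put $[f]_k=\max_{|\mathbf i|\le k}\|Z_{\mathbf i}f\|_\infty$, so that $[f]_0=\|f\|_\infty$ and $[f]_k\le C\|f\|_k$.

\smallskip\noindent{\it I Step.} We show that for every $k\ge1$ there is $R_k$ such that, for $R\ge R_k$ and $f\in C_b^\infty(\R^d)$,
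\begin{equation}\label{ly}
[S_\tau^Rf]_k\le\tfrac12[f]_k+C[f]_{k-1}+Ce^{-c/\delta}\|f\|_k .
\end{equation}
Let $|\mathbf i|\le k$. We may differentiate \eqref{one} under the expectation. By Lemma \ref{der},
\begin{equation}\label{tame}
\big|Z_{\mathbf i}[Gf(\xi(1))]\big|\le G\,\Xi\,\|f\|_k
\end{equation}
with $\Xi$ tame.

If $|x|\ge3R$, then $\|G\|_{L^2}\le Ce^{-c/\delta}$ by \eqref{exit} and the sentence after it. So $|Z_{\mathbf i}S_\tau^Rf(x)|$ is bounded by the last term in \eqref{ly}. In this region, where \eqref{br} may fail, the potential alone suffices.

Let $|x|\le3R$. On $\Omega_x$, the paths issued from a random neighbourhood of $x$ stay in the interior of $B_{5R}$. In this neighbourhood \eqref{frame} gives, for every smooth $g$,
$$
Z_\alpha[g(\xi(1))]=\sum_\beta b_{\alpha\beta}(1)\,(Z_\beta g)(\xi(1)).
$$
Applying this repeatedly, with the Leibniz rule, we get
\begin{equation}\label{leib}
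Z_{\mathbf i}[Gf(\xi(1))]=\sum_{|\mathbf j|\le|\mathbf i|}\Theta_{\mathbf i\mathbf j}\,(Z_{\mathbf j}f)(\xi(1))\qquad\text{on }\Omega_x .
\end{equation}
The $\Theta_{\mathbf i\mathbf j}$ are polynomials in $G$, $b(1)$ and their $Z$-derivatives. They are defined on the whole probability space and are tame. If $\mathbf i=(\alpha_1,\dots,\alpha_k)$ and $\mathbf j=(\beta_1,\dots,\beta_k)$, then
$$
\Theta_{\mathbf i\mathbf j}=G\prod_{l=1}^kb_{\alpha_l\beta_l}(1),
$$
and $\|\Theta_{\mathbf i\mathbf j}\|_{1,2}\le C$ by Lemma \ref{der}. From \eqref{exit}, \eqref{tame} and \eqref{leib} we deduce
$$
\Big|Z_{\mathbf i}S_\tau^Rf(x)-\sum_{\mathbf j}\E\big[\Theta_{\mathbf i\mathbf j}(Z_{\mathbf j}f)(\xi(1))\big]\Big|\le Ce^{-c/\delta}\|f\|_k .
$$
The terms with $|\mathbf j|<k$ are bounded by $C[f]_{k-1}$. To each term with $|\mathbf j|=k$ we apply Lemma \ref{ibp}, with $\beta=\beta_1$ and $g=Z_{\beta_2}\cdots Z_{\beta_k}f$. We take $\epsilon$ so small that $\epsilon\sum_{|\mathbf j|=k}\|\Theta_{\mathbf i\mathbf j}\|_{1,2}\le\frac12$. This proves \eqref{ly}.

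\smallskip\noindent{\it II Step.} We prove by induction on $k$ that
\begin{equation}\label{iter}
\sup_{t\le1}[S_t^R\varphi]_k\le CR^q\|\varphi\|_k .
\end{equation}
The case $k=0$ is clear, and for $R<R_k$ the bound follows from \eqref{crude}. Let $R\ge R_k$ and $s\in[0,\tau)$, and put $f_j=S^R_{s+j\tau}\varphi$ as long as $s+j\tau\le1$. Since $R^{2\kappa}\tau\le1$, \eqref{crude} gives $[f_0]_k\le CR^q\|\varphi\|_k$. It also gives
$$
e^{-c/\delta}\|f_j\|_k\le CR^q\exp\big(-cR^{2\kappa+1}+CR^{2\kappa}\big)\|\varphi\|_k\le C\|\varphi\|_k .
$$
By \eqref{ly} and the induction hypothesis,
$$
[f_{j+1}]_k\le\tfrac12[f_j]_k+CR^q\|\varphi\|_k .
$$
Iterating this inequality, we obtain \eqref{iter}.

\smallskip\noindent{\it III Step.} It remains to include the direction $A_0$. Let $\mathcal Q$ be the set of operators on $B_{5R}$ which are finite sums of terms
$$
g_R\,A_{[\alpha_1]}\cdots A_{[\alpha_l]},\qquad l\ge0,\quad\alpha_j\in\I_L .
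$$
Here the words do not depend on $R$, and $g_R$ is smooth, with each derivative bounded on $B_{5R}$ by a constant times a power of $R$. Since $1/\theta$ is a power of $R$, \eqref{iter} implies that for each $Q\in\mathcal Q$
\begin{equation}\label{Q}
|QS_t^R\varphi|\le CR^q\|\varphi\|_k\qquad\text{on }B_{5R}.
\end{equation}
By the Leibniz rule $\mathcal Q$ is an algebra. It contains $V_R,A_1,\dots,A_r$, and Lemma \ref{noether} shows that $[A_0,\mathcal Q]\subset\mathcal Q$. As $\K-A_0\in\mathcal Q$, we also have $[\K,\mathcal Q]\subset\mathcal Q$. Therefore the finite sums $\sum_jQ_j\K^j$, with $Q_j\in\mathcal Q$, form an algebra which contains every $A_w$ and every $\A_w$. Finally,
$$
\K^jS_t^R\varphi=S_t^R\K^j\varphi,\qquad\|\K^j\varphi\|_k\le CR^q\|\varphi\|_{k+2j}.
$$
The lemma now follows from \eqref{Q}. \qed

\section{Proofs of the main results}

For $\varphi\in C_b^\infty(\R^d)$ put
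$$
u_R(t,x)=S_t^R(\chi_R\varphi)(x),\qquad v_R(t,x)=S_t^R\chi_R(x).
$$
On the event $\{X^*(x)\le R\}$ neither the cutoffs nor the potential act. Hence, for $t\le1$,
\begin{equation}\label{cmp}
|P_t\varphi(x)-u_R(t,x)|\le2\|\varphi\|_\infty\pi(x,R),\qquad 0\le1-v_R(t,x)\le\pi(x,R).
\end{equation}
Moreover, if $R_0$ is large and $R\ge R_0$,
\begin{equation}\label{half}
0\le v_R(t,y)\le\tfrac12,\qquad |y|\ge3R,\ t\in[0,1].
\end{equation}
Indeed, outside an event of probability $\P(\Omega_y^c)$, the process $\tilde X(\cdot,y)$ avoids $B_{2R}$ up to time $\tau$. Then $\chi_R(\tilde X(t,y))=0$ if $t\le\tau$, while the weight in \eqref{fk} is at most $e^{-1/\delta}$ if $t>\tau$.

\subsection{Proof of Theorem \ref{main}}

Let $R\ge R_0$ and $n\ge R^{2\kappa+1}$. If $R_0$ is large, every solution of \eqref{ode} starting in $B_{3R}$ exists on $[0,1]$ and stays within distance $1$ of its starting point. So the scheme is well defined. Let $\Lambda$ be a function such that, for some $k$ and all $\varphi$,
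\begin{equation}\label{Lam}
|\A_wu_R(t,z)|\le\Lambda(y)\|\varphi\|_k,\qquad \|w\|\le2m+3,\ \ t\le1,\ \ |y|<3R,\ \ |z-y|\le1 .
\end{equation}
By Lemma \ref{key} we may take $\Lambda=CR^q$.

\smallskip\noindent{\it I Step.} We estimate the error made in one step, for the scheme weighted by the potential. Let $y(s)$ solve \eqref{ode} with $|y(0)|<3R$, and put
$$
\Gamma(s)=\exp\Big(-h\int_0^sV_R(y(u))\,du\Big)\in(0,1],\qquad Tf(y(0))=\E[\Gamma(1)f(y(1))].
$$
For smooth $f$,
$$
d\big(\Gamma f(y)\big)=\sum_{i=0}^rh^{\|i\|/2}\,\Gamma\,(\A_if)(y)\,d\omega^i .
$$
Iterating this identity with $f=u_R(t,\cdot)$ and using \eqref{Lam}, we get, for $|y|<3R$,
$$
Tf(y)=\sum_{\|w\|\le2m+1}h^{\|w\|/2}\,\E[I_w(\omega,1)]\,\A_wf(y)+O(h^{m+1})\Lambda(y)\|\varphi\|_k .
$$
We recall from \cite{LV} that, as formal series in non-commuting variables $z_0,\dots,z_r$,
$$
\sum_w\E[I_w(W,1)]\,z_w=\exp\Big(z_0+\tfrac12\sum_{i\ge1}z_i^2\Big).
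$$
By \eqref{cub}, the main term above is therefore $\sum_{j\le m}\frac{h^j}{j!}\K^jf(y)$. This is the Taylor polynomial in time of $u_R(t+h,y)$. The corresponding remainder involves $\K^{m+1}u_R$, which is covered by \eqref{Lam}. Thus
\begin{equation}\label{loc}
|Tu_R(t,\cdot)(y)-u_R(t+h,y)|\le Ch^{m+1}\Lambda(y)\|\varphi\|_k,\qquad|y|<3R,\ t\le1-h .
\end{equation}

\smallskip\noindent{\it II Step.} Let $\nu$ be the first $j$ with $|\hat X_j|\ge3R$, or $n$ if there is no such $j\le n$. Let $\Gamma_j$ be the product of the weights $\Gamma(1)$ of the first $j$ steps, and set
$$
\mathcal E=\max_{j<n}\E\big[\Lambda(\hat X_j)1_{\{j<\nu\}}\big],\qquad\Omega_0=\Big\{\max_{j\le n}|\hat X_j|<3R\Big\}.
$$
Summing \eqref{loc} along the scheme up to time $\nu$, we obtain
\begin{equation}\label{tel}
\big|\E[\Gamma_\nu\,u_R(1-\nu h,\hat X_\nu)]-u_R(1,x)\big|\le Cn^{-m}\mathcal E\,\|\varphi\|_k .
\end{equation}
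Put $Y=\Gamma_\nu\,v_R(1-\nu h,\hat X_\nu)\in[0,1]$. By \eqref{tel} with $\varphi=1$ and by \eqref{cmp},
\begin{equation}\label{Y}
\E[1-Y]\le\pi(x,R)+Cn^{-m}\mathcal E .
\end{equation}
Outside $\Omega_0$ we have $Y\le\frac12$ by \eqref{half}. Hence
\begin{equation}\label{tail}
\P(\Omega_0^c)\le2\pi(x,R)+Cn^{-m}\mathcal E .
\end{equation}
On $\Omega_0$ we have $\nu=n$ and $\Gamma_\nu u_R(1-\nu h,\hat X_\nu)=Y\varphi(\hat X_n)$. So, both on $\Omega_0$ and on its complement,
$$
\big|\Gamma_\nu\,u_R(1-\nu h,\hat X_\nu)-\varphi(\hat X_n)\big|\le4\|\varphi\|_\infty(1-Y).
$$
Together with \eqref{cmp}, \eqref{tel} and \eqref{Y}, this gives
\begin{equation}\label{gen}
\big|\E[\varphi(\hat X_n)]-P_1\varphi(x)\big|\le Cn^{-m}\mathcal E\,\|\varphi\|_k+6\|\varphi\|_\infty\pi(x,R).
\end{equation}
Taking $\Lambda=CR^q$, with $q\ge2\kappa+1$, we get \eqref{err}. \qed

\subsection{Proof of Theorem \ref{full}}

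{\it I Step.} We remove the potential by comparing successive radii. Put $g_R=u_{2R}-u_R$. We claim that for every word $w$ and every $N$ there are $C,q,k$ such that
\begin{equation}\label{negl}
|A_wg_R(t,x)|\le C(1+|x|)^qR^{-N}\|\varphi\|_k,\qquad R\ge1,\ |x|\le5R,\ t\le1 .
\end{equation}
For the empty word this follows from \eqref{cmp} and Hypothesis \ref{hyp}. Assume it for $w$ and all $N$, and consider the word $iw$.

If $|x|>4R$, the claim follows from Lemma \ref{key}, because $R\le|x|$. If $|x|\le4R$, the flow of $A_i$ stays within distance $1$ of $x$ for times $s\le cR^{-\kappa}$. Taylor's formula along this flow gives
$$
|A_iA_wg_R(t,x)|\le\frac2s\sup_{|y-x|\le1}|A_wg_R(t,y)|+\frac s2\sup_{B_{5R}}|A_i^2A_wg_R(t,\cdot)| .
$$
By Lemma \ref{key}, the last supremum is at most $CR^{q_1}\|\varphi\|_k$ for some $q_1$. Choose $s=cR^{-\kappa-q_1-N}$ and use the induction hypothesis with $\kappa+q_1+2N$ in place of $N$. This proves \eqref{negl}.

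Now let $R\ge1$ and $|x|\le5R$. Let $R'$ be the smallest of the numbers $2^{-j}R$, $j\ge0$, which is at least $\max(1,|x|/5)$. Then $R'\le2(1+|x|)$, and $u_R$ is the sum of $u_{R'}$ and of the $g_{2^jR'}$ with $2^jR'<R$. Lemma \ref{key} and \eqref{negl} with $N=1$ yield
\begin{equation}\label{wt}
|A_wu_R(t,x)|\le C(1+|x|)^q\|\varphi\|_k,\qquad|x|\le5R,
\end{equation}
uniformly in $R$. By \eqref{cmp}, $u_{2^j}(t,\cdot)\to P_t\varphi$ locally uniformly. By \eqref{negl}, every $A_wu_{2^j}(t,\cdot)$ converges locally uniformly too. Hence the derivatives along the flows exist in the limit, and (i) follows from \eqref{wt}.

\smallskip\noindent{\it II Step.} The potential vanishes on $B_R$, and each of its derivatives is bounded by a constant times a power of $R$. So \eqref{wt} also holds with $\A_w$ in place of $A_w$. Therefore \eqref{Lam} holds with $\Lambda(y)=C(1+|y|)^{q'}$ for some $q'\ge1$, and it remains to bound the corresponding $\mathcal E$ in \eqref{gen}.

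Let $q$ be the exponent in Theorem \ref{main}, let $0<\epsilon\le1/(q+q')$ and $R=n^\epsilon\ge R_0$. For $R_0\le\rho\le R$, the schemes with radii $\rho$ and $R$ agree until they reach $\{|y|\ge3\rho\}$. Applying \eqref{tail} to the former, with $\Lambda=C\rho^q$, we get
$$
\P\Big(\max_{j\le n}|\hat X_j|\ge3\rho\Big)\le2\pi(x,\rho)+C\rho^qn^{-m}.
$$
Since $|\hat X_j|<3R$ for $j<\nu$, it follows that
$$
\mathcal E\le C+C\int_{R_0}^R\rho^{q'-1}\big(\pi(x,\rho)+\rho^qn^{-m}\big)\,d\rho\le C\big(1+\E[X^*(x)^{q'}]+R^{q+q'}n^{-m}\big).
$$
Here $R^{q+q'}\le n$, and $\pi(x,R)\le n^{-m}\,\E[X^*(x)^{m/\epsilon}]$. Hypothesis \ref{hyp} and \eqref{gen} now give (ii). \qed

\subsection{Proof of Corollary \ref{cost}}

Here $x$ and $\varphi$ are fixed and the constants may depend on them. One step of the scheme is a composition of at most $l$ time-one flows, where $l$ bounds the number of linear pieces of $\omega$. The vector fields of these flows are polynomial, and on complex balls of radius $O(R)$ they and their first derivatives are $O(R^\kappa/\sqrt n)$. Let $R$ be large and $n\ge R^q$. Then each flow is $2$-Lipschitz on $B_{4R}$. Moreover, its trajectories from $B_{4R}$ are holomorphic in the complex time $|s|\le2$ and move by at most $1$.

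By Cauchy's estimate, the Taylor polynomial in $s$ of degree $N$ approximates such a flow within $C2^{-N}$. It is computed with $O(N^2)$ operations by the usual recursion for power series. Replace each flow by this polynomial, with $N=(l+2)n$, omit the stopping, and call the result $\bar X_n$. One sample of $\varphi(\bar X_n)$ costs $O(n^3)$. On $\Omega_0$, an induction over the at most $ln$ flows gives $|\bar X_n-\hat X_n|\le2^{-n}$ for large $n$. By \eqref{err} and \eqref{tail},
\begin{equation}\label{bias}
\big|\E[f(\bar X_n)]-P_1f(x)\big|\le C\|f\|_k\big(R^qn^{-m}+\pi(x,R)\big),\qquad f\in C_b^\infty(\R^d),
\end{equation}
with $C$ independent of $f$.

In case (i), take $m=1$ and $R=n^{1/(q+p)}$. The bracket in \eqref{bias} is $O(n^{-\vartheta})$ with $\vartheta=p/(q+p)$. Applying \eqref{bias} to the mollification of $\varphi$ at scale $n^{-\vartheta/(k+1)}$, we see that the bias for $\varphi$ is $O(n^{-\vartheta/(k+1)})$. In case (ii), take $R=n^{1/q}$; the bias is $O(n^{1-m})$, and $m$ is arbitrary. In both cases we choose $n$ so that the bias is at most $\varepsilon/2$ and average $O(\varepsilon^{-2})$ independent samples. The total cost is $O(\varepsilon^{-2}n^3)$, which proves the corollary. \qed

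\section{A counterexample for the Euler scheme}

We show that neither the choice of a scheme which follows the flows, nor the restriction to the directions $A_i$ in Theorem \ref{full}(i), can simply be dropped. The example is in the spirit of \cite{HHJ}: an invariant surface repels at a random rate with a heavy tail. Consider in $\R^3$
\begin{equation}\label{ex}
\left\{\begin{array}{l}
dX_1=dW,\qquad dX_2=dt,\\[2pt]
dX_3=\big(2X_2-X_1^4(X_2^2-X_3)+(X_2^2-X_3)^3\big)\,dt .
\end{array}\right.
\end{equation}
The process $e=X_2^2-X_3$ solves $e'=X_1^4e-e^3$. Thus $|e(t)|\le\max(|e(0)|,\sup_{s\le t}X_1(s)^2)$, and Hypothesis \ref{hyp} holds. By Theorem \ref{full}, \eqref{ex} admits schemes of any weak order.

Let $\varphi(x)=\phi(1-x_3)$, where $\phi\in C_b^\infty(\R)$ is non-negative, $\phi(0)=0$ and $\phi=1$ on $[1,\infty)$. For $x=0$ we have $e\equiv0$, so $P_1\varphi(0)=0$.

\begin{Theorem}
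Let $(Y_j)_{j\le n}$ be the Euler scheme for \eqref{ex} with step $1/n$ and $Y_0=0$. For large $n$ and small $\eta>0$,
$$
\E[\varphi(Y_n)]-P_1\varphi(0)\ge e^{-7\sqrt{\log n}},\qquad P_1\varphi(0,0,-\eta)-P_1\varphi(0)\ge e^{-7\sqrt{\log(1/\eta)}}.
$$
Hence the Euler scheme has no polynomial weak rate, and $P_1\varphi$ is not H\"older continuous at $0$. The first bound persists under any modification of the scheme which acts only outside $B_{\log n}$.
\end{Theorem}
\begin{proof}
For large $K$ let
$$
H_K=\big\{|W|\le2K\text{ on }[0,1],\ \ W\ge K\text{ on }[\tfrac12,1]\big\}.
$$
This event contains the tube of radius $K/2$ around the path $\frac32K\min(2t,1)$. By the Cameron--Martin formula and the symmetry of the tube,
\begin{equation}\label{tube}
\P(H_K)\ge e^{-9K^2/4}\,\P\Big(\sup_{t\le1}|W(t)|\le K/2\Big)\ge\tfrac12e^{-9K^2/4}.
\end{equation}

Take $K^4=8\log n$ and $h=1/n$. The numbers $e_j=Y_{j,2}^2-Y_{j,3}$ satisfy $e_0=0$ and
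$$
e_{j+1}=\psi_j(e_j),\qquad\psi_j(e)=e+h^2+h\big(W(jh)^4e-e^3\big).
$$
We work on $H_K$, with $n$ large. On $[0,5K^2]$ we have $\psi_j'\ge1-75K^4h>0$. Moreover,
$$
\psi_j(0)=h^2,\qquad\psi_j(5K^2)\le5K^2+h^2-45hK^6\le5K^2 .
$$
Hence $h^2\le e_j\le5K^2$ for $j\ge1$, and in particular all $Y_j$ lie in $B_{\log n}$.

Let $jh\ge\frac12$. Then $\psi_j(e)\ge(1+h(K^4-1))e$ for $e\in[0,1]$, and by monotonicity $\psi_j(e)\ge1$ for $e\in[1,5K^2]$. There are at least $n/2-1$ such steps, and
$$
h^2\big(1+h(K^4-1)\big)^{n/2-1}\ge h^2e^{K^4/4}=1 .
$$
So $e_n\ge1$ and $\varphi(Y_n)=1$ on $H_K$. Since $\varphi\ge0$ and $\frac94\sqrt8<7$, the first bound follows from \eqref{tube}. The argument involves only trajectories in $B_{\log n}$, which proves the last assertion as well.

For the second bound take $K^4=8\log(1/\eta)$ and $e(0)=\eta$. From $e'\ge-e^3$ we get $e(\frac12)\ge\eta/2$. On $H_K$ and for $t\ge\frac12$, we have $e'\ge(K^4-1)e$ whenever $e\le1$. As $\frac\eta2e^{(K^4-1)/2}\ge1$ for small $\eta$, we obtain $e(1)\ge1$ on $H_K$, and we conclude again by \eqref{tube}.
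\end{proof}

\begin{thebibliography}{99}

\bibitem{DD} G. Da Prato, A. Debussche, Ergodicity for the 3D stochastic Navier--Stokes equations, J. Math. Pures Appl. 82 (2003), 877--947.

\bibitem{DP} G. Da Prato, E. Priola, Gradient estimates for SDEs without monotonicity type conditions, J. Differential Equations 265 (2018), 1984--2012.

\bibitem{HHJ} M. Hairer, M. Hutzenthaler, A. Jentzen, Loss of regularity for Kolmogorov equations, Ann. Probab. 43 (2015), 468--527.

\bibitem{HM} M. Hairer, J. C. Mattingly, Ergodicity of the 2D Navier--Stokes equations with degenerate stochastic forcing, Ann. of Math. 164 (2006), 993--1032.

\bibitem{HT} S. Hayakawa, K. Tanaka, Monte Carlo construction of cubature on Wiener space, Jpn. J. Ind. Appl. Math. 39 (2022), 543--571.

\bibitem{HJ} M. Hutzenthaler, A. Jentzen, On a perturbation theory and on strong convergence rates for stochastic ordinary and partial differential equations with nonglobally monotone coefficients, Ann. Probab. 48 (2020), 53--93.

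\bibitem{JMY} A. Jentzen, T. M\"uller-Gronbach, L. Yaroslavtseva, On stochastic differential equations with arbitrary slow convergence rates for strong approximation, Commun. Math. Sci. 14 (2016), 1477--1500.

\bibitem{Kun} H. Kunita, Stochastic Flows and Stochastic Differential Equations, Cambridge University Press, 1990.

\bibitem{Ku1} S. Kusuoka, Malliavin calculus revisited, J. Math. Sci. Univ. Tokyo 10 (2003), 261--277.

\bibitem{Ku2} S. Kusuoka, Approximation of expectation of diffusion processes based on Lie algebra and Malliavin calculus, Adv. Math. Econ. 6 (2004), 69--83.

\bibitem{KS} S. Kusuoka, D. Stroock, Applications of the Malliavin calculus III, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 34 (1987), 391--442.

\bibitem{Lo} C. Lobry, Contr\^olabilit\'e des syst\`emes non lin\'eaires, SIAM J. Control 8 (1970), 573--605.

\bibitem{LV} T. Lyons, N. Victoir, Cubature on Wiener space, Proc. R. Soc. Lond. A 460 (2004), 169--198.

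\bibitem{MT} G. N. Milstein, M. V. Tretyakov, Numerical integration of stochastic differential equations with nonglobally Lipschitz coefficients, SIAM J. Numer. Anal. 43 (2005), 1139--1154.

\bibitem{MY} T. M\"uller-Gronbach, L. Yaroslavtseva, On sub-polynomial lower error bounds for quadrature of SDEs with bounded smooth coefficients, Stoch. Anal. Appl. 35 (2017), 423--451.

\bibitem{Nu} D. Nualart, The Malliavin Calculus and Related Topics, second edition, Springer, 2006.

\bibitem{TT} D. Talay, L. Tubaro, Expansion of the global error for numerical schemes solving stochastic differential equations, Stoch. Anal. Appl. 8 (1990), 483--509.

\bibitem{WZZ} X. Wang, Y. Zhao, Z. Zhang, Weak error analysis for strong approximation schemes of SDEs with super-linear coefficients, IMA J. Numer. Anal. 44 (2024), 3153--3185.

\end{thebibliography}

\end{document}
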